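# Optimal-size matching diagrams and faster partial matching under translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimum-cost matchings of size $k$ between planar sets of $m\le n$ points when one set may be translated. The cost is the $L_p$-mean of the edge lengths. We show that the worst-case size of a $(1+\varepsilon)$-approximate matching diagram is $\Theta(mn/(k\varepsilon))$ for every finite $p$, and $\Theta(mn/(k\varepsilon^2))$ for $p=\infty$. The lower bounds assume that $n\ge 8k$ and that $k$ is not too small in terms of $1/\varepsilon$. For fixed $\varepsilon$, we also find a $(1+\varepsilon)$-optimal translation and matching in time $m(n-k+1)\,n^{o(1)}$, improving on $mn^{2+o(1)}/k$. All algorithms are deterministic.

## 1. Introduction

Let $A,B\subset\mathbb R^2$, with $1\le k\le m=|A|\le n=|B|$, and fix $p\in[1,\infty]$. We identify an edge $(a,b)$ with the element $q=b-a$ of the multiset $T=B-A$. When $A$ is translated by $t$, this edge has length $|t-q|$. For a matching $M$ with $k$ edges, put
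$$c_M(t)=\Big(\frac1k\sum_{q\in M}|t-q|^p\Big)^{1/p},\qquad f(t)=\min_M c_M(t),$$
where the mean is a maximum if $p=\infty$. Both $c_M$ and $f$ are 1-Lipschitz.

A matching $M$ is *$\alpha$-optimal at $t$* if $c_M(t)\le\alpha f(t)$. A *$\delta$-query* at $t$ asks for a $(1+\delta)$-optimal matching at $t$. For $0<\varepsilon\le1$ we consider two problems.

* **Optimization.** Find $M$ and $t$ with $c_M(t)\le(1+\varepsilon)\min f$.
* **Diagram.** Find a subdivision of the plane and, for each face, a matching that is $(1+\varepsilon)$-optimal throughout that face. The size of the diagram is its number of vertices, edges and faces.

Write $N=mn/k$. Constants may depend on $p$, and $\tilde O$ hides factors polylogarithmic in $n/\varepsilon$.

### Previous results

Agarwal, Kaplan, Kipper, Mulzer, Rote, Sharir and Xiao [1], building on Cabello et al. [2], give diagrams of size $O(N\varepsilon^{-2}\log\frac1\varepsilon)$. They solve both problems with $\tilde O(N/\varepsilon^2)$ queries, each answered from scratch. Their lower bound on diagram size is $\Omega(n)$, for $k=\Theta(m)$, and it leaves the dependence on $\varepsilon$ open.

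To my knowledge, these bounds have since improved only through faster algorithms for a fixed translation.

* For integer $p$, the algorithm of Agarwal, Chang and Xiao [3] gives total time $\tilde O(N\varepsilon^{-2}(n+k^{3/2}))$.
* For fixed $\varepsilon$, almost-linear minimum-cost flow [4] gives total time $mn^{2+o(1)}/k$.

For perfect matchings ($k=m=n$), it suffices to search near the translation that aligns the centroids [2]. See [5] for exact algorithms in related settings.

### New results

Let $\kappa=1$ if $p<\infty$, and $\kappa=2$ if $p=\infty$.

**Theorem 1.** There is a $(1+\varepsilon)$-approximate diagram of size $O(N/\varepsilon^\kappa)$. It can be constructed, and the optimization problem solved, with $\tilde O(N/\varepsilon^\kappa)$ queries of accuracy $\Theta(\varepsilon)$ and $\tilde O(mn/\varepsilon^\kappa)$ additional time.

**Theorem 2.** Whenever $n\ge8k$, there are sets $A,B$ for which every $(1+\varepsilon)$-approximate diagram uses

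* $\Omega(N\min\{\varepsilon^{-1},k^2\})$ distinct matchings if $p<\infty$;
* $\Omega(N\min\{\varepsilon^{-2},k\})$ distinct matchings if $p=\infty$.

For $n\ge8k$, the size in Theorem 1 is therefore optimal once $k\ge\varepsilon^{-1/2}$ (finite $p$) or $k\ge\varepsilon^{-2}$ ($p=\infty$).

**Theorem 3.**

(a) Both problems can be solved in time $\tilde O\big(mn\,\varepsilon^{-\kappa-2}(k/\varepsilon)^{o(1)}\big)$.

(b) For integer $p$, both can be solved in time $\tilde O\big(N\varepsilon^{-1}(m+k^{3/2})\big)$.

(c) The optimization problem can be solved in time $m(n-k+1)\,\varepsilon^{-4}(n/\varepsilon)^{o(1)}$.

Consider the two applications singled out in [1], with $\varepsilon$ fixed. The time to locate a pattern in a larger image ($k=m$) drops from $n^{2+o(1)}$ to $mn^{1+o(1)}$. The time to match two $n$-point sets with $z$ outliers drops from $n^{2+o(1)}$ to $(z+1)n^{1+o(1)}$. When $k$ and $n-k$ are both $\Theta(n)$, the gain is only in the dependence on $\varepsilon$. I do not claim that the running times are optimal.

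### Model and tools

We use the real RAM with the usual quadtree operations: floor, logarithm and comparison in Z-order. Dyadic squares are half-open. The points in any dyadic square are consecutive in Z-order. Besides standard Voronoi diagrams and orthogonal range searching, we use the following results.

* **Flow [4].** Integral maximum and minimum-cost flows on $E$ arcs, with polynomially bounded integer data, can be computed in deterministic time $E^{1+o(1)}$.
* **Partial matching [3].** For integer $p$, a $\delta$-query on sets of at most $\nu$ points takes time $O((\nu+k^{3/2})\operatorname{polylog}\nu\,\log(2/\delta))$.
* **Nearest neighbors [6].** Planar nearest-neighbor queries, insertions and deletions take deterministic amortized polylogarithmic time.
* **Selection [7].** Given two lists of at most $n$ reals, the pairwise difference of any given rank can be found in time $\tilde O(n)$.
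* **Centroid cuts [8].** A line through the centroid of a planar convex body leaves at most $5/9$ of its area on either side.

Throughout, $\delta$ is a sufficiently small constant multiple of $\varepsilon$. It thus suffices to prove approximation factors $1+O(\delta)$.

## 2. Sites and loads

As in [1], we first replace $T$ by $O(N)$ sites. We then give each dyadic square a *load*, with total load $O(N)$. A square of load $\mu\ge\delta$ will be cut into $O(\mu/\delta^\kappa)$ faces.

**Lemma 4.** Let $X$ consist of every $h$-th element, in Z-order, of a finite multiset. If the closed disk $D(t,\rho)$ contains more than $4(h-1)$ elements of the multiset, then $\operatorname{dist}(t,X)\le7\rho$.

*Proof.* The case $\rho=0$ is immediate. Otherwise, the disk meets at most four dyadic squares of side in $(2\rho,4\rho]$. One of them contains $h$ consecutive elements, and hence a point of $X$. That point is within $\rho+4\sqrt2\rho$ of $t$. ∎

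Apply the lemma to $T$ with $h=\lceil k/8\rceil$. This gives a nonempty set $X$ of at most $8N$ *sites*. Put $d(t)=\operatorname{dist}(t,X)$. By Markov's inequality, at least $k/2$ edges of an optimal matching at $t$ have length at most $2f(t)$. Hence
$$d(t)\le14f(t).\tag{1}$$
Make a $\delta$-query at each site $\xi$. Call the answer $M_\xi$, and let $r_\xi=c_{M_\xi}(\xi)$.

A *mark* $(y,w,\omega)$ has position $y$, scale $w$ and weight $\omega$. Create the following marks, omitting those of scale zero:

* $(\xi,r_\xi,1)$ for each site $\xi$;
* $(x,|x-x'|,1)$ for each edge $xx'$ of a Euclidean minimum spanning tree of $X$;
* $(q,d(q),1/k)$ for each $q\in T$.

Their total weight is at most $17N$. The *load* of a dyadic square $Q$ with center $o$ and side $s$ is
$$\mu(Q)=\sum_{(y,w,\omega):\ \|y-o\|_\infty\le10^5s}\omega\,\min\{w/s,\ s/w\}.$$
A mark contributes to $O(1)$ squares of each size. Its contributions decay geometrically as the size moves away from $w$. Summing over all dyadic squares therefore gives
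$$\sum_Q\mu(Q)=O(N).\tag{2}$$

Call $Q$ *heavy* if $\mu(Q)\ge\delta$, and *light* otherwise. There are $O(N/\delta)$ heavy squares, and they can be listed in time $\tilde O(mn)$. Indeed, a heavy square has a contributing mark with $\min\{w/s,s/w\}\ge\delta/(17N)$. This leaves $O(\log(N/\delta))$ candidates per mark. The load of a candidate is given by two orthogonal range sums in the coordinates $(y,w)$.

We will use the fact that a contributing mark with $w=O(s)$ contributes $\Omega(\omega w/s)$.

**Lemma 5.** Let $Q$ be a dyadic square of side $s$. If two sites $x,x'$ lie within $5000s$ of its center, then $|x-x'|=O(\mu(Q)s)$.

*Proof.* Every edge on the spanning-tree path from $x$ to $x'$ has length at most $|x-x'|$. So some initial part of this path has length between $|x-x'|$ and $2|x-x'|$. All marks of that part contribute to $Q$, for a total of $\Omega(|x-x'|/s)$. ∎

A *Whitney square* is a maximal dyadic square with $d(o)\ge30s$. These squares partition $\mathbb R^2\setminus X$, and maximality gives $d(o)\le61s$. An *anchor* of a Whitney square is any site within $600s$ of $o$.

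Fix a Whitney square $Q$ of load $\mu$, and an anchor $\xi$. Write
$$Q^+=D(o,2s),\qquad r=r_\xi,\qquad \sigma=\max\{r,s\}.$$
For $t\in Q^+$ we have $28s\le d(t)\le|t-\xi|\le602s$. Call $Q$ *inner* if $r\ge s$, and *outer* otherwise. Call $q\in T$ *near* if $|q-\xi|\le2000s$, and *far* otherwise. For far $q$ and $t\in Q^+$,
$$|t-q|\ge2|t-\xi|\qquad\text{and}\qquad|t-q|=\Theta(|q-\xi|).\tag{3}$$

**Lemma 6.** The following hold for $t\in Q^+$.

(a) $f(t)=\Theta(\sigma)$.

(b) If $Q$ is inner, then $s\le\mu r$. If $Q$ is outer, then $r\le\mu s$.

(c) Every $k$-matching $M$ satisfies $\frac1k\sum_{q\in M\text{ near}}|q-\xi|=O(\mu s)$.

(d) If $Q$ is outer, then $|t-\xi|-O(\mu s)\le f(t)\le c_{M_\xi}(t)\le|t-\xi|+r$.

(e) If $Q$ is light, then $M_\xi$ is $(1+O(\delta))$-optimal at $t$.

*Proof.* (a) By (1), $f(t)\ge2s$. Lipschitz continuity gives $f(t)\le r+602s$ and $r\le2f(\xi)\le2f(t)+1204s$.

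(b) This is the contribution of the mark $(\xi,r,1)$. The case $r=0$ is trivial.

(c) Let $x$ be the site nearest to a near point $q$. Then $d(q)\le2000s$ and $|x-o|\le4600s$. Lemma 5 gives $|q-\xi|\le d(q)+O(\mu s)$. The marks of the near points give $\frac1k\sum d(q)=O(\mu s)$.

(d) The cost of a matching is at least its average edge length. A near edge has length at least $|t-\xi|-|q-\xi|$, and a far edge has length at least $|t-\xi|$. Now apply (c). The upper bound is Lipschitz continuity.

(e) For outer $Q$, combine (a), (b) and (d). For inner $Q$, Lipschitz continuity gives $c_{M_\xi}(t)\le(1+\delta)f(t)+O(s)$, and $s\le\delta r=O(\delta f(t))$. ∎

## 3. Constructing the diagram

**Proposition 7.** A heavy Whitney square of load $\mu$ has a $(1+O(\delta))$-approximate diagram of size $O(\mu/\delta^\kappa)$. It can be computed with $\tilde O(\mu/\delta^\kappa)$ queries and $\tilde O(k\mu/\delta^\kappa)$ additional time.

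We prove this in §3.2 and §3.3, keeping the notation of Lemma 6 and replacing $Q$ by its closure.

### 3.1 Approximating a convex function

The following is an oracle version of the convex approximation theorem of Dudley and Bronshtein–Ivanov [9].

**Lemma 8.** Let $S=[-1,1]^2$ and $0<\eta\le1$. Let $g:S\to\mathbb R$ be convex, with a subgradient of norm at most 1 at every point. Suppose that an oracle, given $x\in S$, returns an affine function $\ell$ with
$$\ell\le g\text{ on }S,\qquad|\nabla\ell|\le1,\qquad\ell(x)\ge g(x)-\eta.$$
With $\eta^{-1}\operatorname{polylog}(2/\eta)$ calls and time, we can select $O(1/\eta)$ returned functions whose maximum is at least $g-8\eta$ on $S$.

*Proof.* Choose $O(1/\eta)$ grid points so that every point of $[-2,2]^2$ is within $\sqrt\eta$ of one of them. For a grid point $y$, let
$$\theta_y=\min_{x\in S}\big(g(x)+\tfrac12|x-y|^2\big).$$

Starting with the polygon $S$, repeat the following step. Call the oracle at the centroid $x_i$ of the current polygon, obtaining $\ell_i$. Put $\psi_i(x)=\ell_i(x)+\frac12|x-y|^2$, and discard all $x$ with $\langle\nabla\psi_i(x_i),x-x_i\rangle\ge0$. Each discarded point satisfies $\psi_i(x)\ge\psi_i(x_i)\ge\theta_y-\eta$.

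After $O(\log(2/\eta))$ steps the remaining area is below $\eta^2/2$. Every point of $S$ is then within $\eta$ of a discarded point. The $\psi_i$ are 6-Lipschitz on $S$, so $\max_i\psi_i\ge\theta_y-7\eta$ on $S$.

Apply Helly's theorem to the convex sets $\{x\in S:\psi_i(x)<\theta_y-7\eta\}$. It shows that at most three of the $\psi_i$ already have maximum at least $\theta_y-7\eta$ on $S$. Try all triples, choose one maximizing $\min_S\max\psi_i$, and keep its three affine functions.

Now let $x_0\in S$ have a subgradient $v$ with $|v|\le1$. Choose a grid point $y$ within $\sqrt\eta$ of $x_0+v$. For $x\in S$,
$$g(x)+\tfrac12|x-y|^2\ge g(x_0)+\tfrac12|x_0-y|^2+\langle v+x_0-y,\,x-x_0\rangle+\tfrac12|x-x_0|^2.$$
The last two terms sum to at least $-\eta/2$. Thus $\theta_y\ge g(x_0)+\frac12|x_0-y|^2-\eta/2$. One of the functions kept for $y$ therefore has value at least $g(x_0)-8\eta$ at $x_0$. ∎

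### 3.2 Heavy squares for finite $p$

We write $f^p$ on $Q$ as an explicit function minus a convex function whose slope is proportional to the load.

Put $\phi_q(t)=|t-q|^p$ and $\Lambda=\mu\sigma^p$. Let
$$T_Q=\{q\in T:\|q-o\|_\infty\le2s\},$$
which we find by range reporting. Since $d(o)\ge30s$, Lemma 4 gives $|T_Q|<k/2$. Each $q\in T_Q$ has $d(q)=\Theta(s)$, so also $|T_Q|=O(\mu k)$.

For $q\notin T_Q$ and $t\in Q$ we have $|t-q|\ge s$. Away from $q$, the derivatives satisfy $\|D^j\phi_q(t)\|=O(|t-q|^{p-j})$ for $j\le3$.

Call $M$ *admissible* if it is $(1+\delta)$-optimal at some point of $Q$. In that case $c_M=O(\sigma)$ on $Q$. Let $\Phi=0$ if $Q$ is inner and $\Phi=\phi_\xi$ if $Q$ is outer. Define
$$H_M=\frac1k\sum_{q\in M\setminus T_Q}\phi_q-\Phi.$$

**Claim.** For admissible $M$ and $j=1,2$, we have $\|D^jH_M\|=O(\Lambda/s^j)$ on $Q$.

*Proof.* Suppose $Q$ is inner. The power-mean inequality gives
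$$\frac1k\sum_{q\in M}|t-q|^{p-1}\le c_M(t)^{p-1}=O(\sigma^{p-1}).$$
Hence $\|D^jH_M\|=O(\sigma^{p-1}s^{1-j})$. This suffices because $s\le\mu\sigma$.

Suppose $Q$ is outer, so that $\sigma=s$. Let $M$ be $(1+\delta)$-optimal at $t_0\in Q$. By Lemma 6(b,d) and $\delta\le\mu$,
$$\frac1k\sum_{q\in M}\big(\phi_q(t_0)-\phi_\xi(t_0)\big)\le O(\delta s^p+rs^{p-1})=O(\mu s^p).$$
A near term has absolute value $O(s^{p-1}|q-\xi|)$. By (3), a far term is positive and is $\Omega(|q-\xi|^p)$. Lemma 6(c) therefore gives
$$\frac1k\sum_{q\in M\text{ far}}|q-\xi|^p=O(\mu s^p).\tag{4}$$

Now write
$$H_M=\frac1k\sum_{q\in M\setminus T_Q}(\phi_q-\phi_\xi)-\frac{|M\cap T_Q|}{k}\,\phi_\xi.$$
The $j$-th derivative of the last term is $O(\mu s^{p-j})$.

For near $q\notin T_Q$ we have $\|D^j(\phi_q-\phi_\xi)\|=O(s^{p-j-1}|q-\xi|)$. If $|q-\xi|\le s$, this follows from the mean value theorem. Otherwise it follows by bounding the two derivatives separately.

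For far $q$, the same norm is $O(|q-\xi|^ps^{-j})$. Summing these bounds with Lemma 6(c) and (4) proves the claim. ∎

For a sufficiently large constant $C$, set
$$\Psi(t)=\Phi(t)+\frac1k\sum_{q\in T_Q}\phi_q(t)+\frac{C\Lambda}{s^2}|t-o|^2.$$
For every admissible $M$, the function
$$g_M:=\Psi-c_M^p=\frac1k\sum_{q\in T_Q\setminus M}\phi_q+\Big(\frac{C\Lambda}{s^2}|t-o|^2-H_M\Big)$$
is convex on $Q$. Indeed, each $\phi_q$ is convex, and the bracket has positive semidefinite Hessian by the claim. The formula also gives a subgradient of norm $O(\Lambda/s)$ at each point, computable in time $O(k)$.

Thus $g=\Psi-f^p$, which is the maximum of the admissible $g_M$ on $Q$, is convex with the same subgradient bound. A query at $t\in Q$ returns an admissible $M$. The supporting affine function $\ell$ of $g_M$ at $t$ satisfies
$$\ell\le g_M\le g\text{ on }Q,\qquad\ell(t)\ge g(t)-O(\delta\sigma^p).$$

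Rescale $Q$ to $[-1,1]^2$, divide $g$ by a large constant times $\Lambda$, and apply Lemma 8 with $\eta=\delta/\mu$. We obtain $O(\mu/\delta)$ affine functions. Their upper envelope subdivides $Q$ with complexity $O(\mu/\delta)$.

Assign to each face the matching $M$ that produced its function $\ell$. On that face,
$$c_M^p-f^p=g-g_M\le g-\ell=O(\delta\sigma^p).$$
Since $f=\Theta(\sigma)$, Proposition 7 follows for finite $p$.

### 3.3 Heavy squares for $p=\infty$

If $Q$ is inner, use a grid with cells of diameter at most $\delta r$, and make one query per cell. The error is $O(\delta r)=O(\delta f)$. The number of cells is $O(1+s^2/(\delta r)^2)=O(\mu/\delta^2)$.

Suppose $Q$ is outer. Cover it by $O(1/\delta)$ wedges with apex $\xi$ and angle at most $\delta/1000$. Fix a wedge, and let $I$ be the intersection of one of its bounding rays with $Q^+$. Orthogonal projection onto that ray moves each point of $Q$ in the wedge by at most $\delta s$, and maps it into $I$. By Lipschitz continuity, it suffices to cut $I$ into $O(\mu/\delta)$ intervals, each with a matching of additive error $O(\delta s)$.

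Consider
$$e(t)=f(t)-|t-\xi|,\qquad e_M(t)=c_M(t)-|t-\xi|.$$
Because $f$ and $c_M$ are 1-Lipschitz, both functions are nonincreasing along $I$, directed away from $\xi$. By Lemma 6(b,d), $|e|=O(\mu s)$.

Choose $\beta=\Theta(\delta s)$ that bounds the additive error of every query in $Q^+$. If the query at $x$ returns $M_x$, put $\hat e(x)=e_{M_x}(x)$. Then $e(x)\le\hat e(x)\le e(x)+\beta$.

Bisect $I$ recursively. Split an interval $[x,y]$ if its length exceeds $\beta$ and $\hat e(x)-\hat e(y)>2\beta$. The function $e$ drops by more than $\beta$ across each split interval. So there are $O(\mu/\delta)$ splits on each of $O(\log(1/\delta))$ levels. On a final interval $[x,y]$ we have $e\ge\hat e(x)-3\beta$. If the interval is short, this holds because $e$ is 2-Lipschitz. Otherwise it holds by monotonicity.

Scan the starting points of the final intervals outward. Retain the first one. Retain a later point $x$ if $\hat e(x)<\hat e(x')-\beta$, where $x'$ is the last retained point. This retains $O(\mu/\delta)$ points.

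Let $t$ lie in a final interval $[x,y]$, and let $x'$ be the last retained point at or before $x$. Then
$$e_{M_{x'}}(t)\le\hat e(x')\le\hat e(x)+\beta\le e(t)+4\beta.$$
So $M_{x'}$ has error $O(\delta s)$ up to the next retained point. This completes the proof of Proposition 7. ∎

### 3.4 Proof of Theorem 1

We handle the light squares together, in the manner of approximate Voronoi diagrams [10]. Draw all heavy dyadic squares and their children. Any two of these $O(N/\delta)$ squares are nested or disjoint, so their boundaries form a subdivision of size $O(N/\delta)$.

For a point $t$, let $S$ be the smallest drawn square containing it. Assign to $t$ a fixed site $\xi$ nearest to the center of $S$. If no drawn square contains $t$, put $S=\mathbb R^2$ and use an arbitrary fixed site. No dyadic square $S'$ with $t\in S'\subseteq S$ is heavy, since its children would have been drawn.

We claim that $D:=|t-\xi|\le9d(t)$. Suppose not. If $S$ has finite side $s$, then $D\le d(t)+\sqrt2s$, and so $D<2s$. In either case, the dyadic square $S'\ni t$ with side in $(D/2,D]$ is contained in $S$. Both $\xi$ and the site nearest to $t$ lie within $D$ of $t$, and they are at least $8D/9$ apart. Lemma 5 gives $\mu(S')=\Omega(1)$. For small enough $\delta$, this makes $S'$ heavy, a contradiction.

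If $t\in X$, the claim gives $\xi=t$. If $t$ lies in a light Whitney square of side $s$, then $\xi$ is within $9\cdot62s+s<600s$ of its center, so Lemma 6(e) applies. In both cases $M_\xi$ is $(1+O(\delta))$-optimal at $t$.

Finally, replace the interior of each heavy Whitney square by its diagram from Proposition 7. These squares are pairwise disjoint and have already been drawn. Summing with (2) gives the stated size, number of queries and time.

To solve the optimization problem, approximately minimize $c_M$ over the plane for each matching $M$ of the diagram, and take the best result. Let $\bar q$ be the centroid of $M\subseteq T$. We have $|t-\bar q|\le c_M(t)$ for all $t$. So $v=c_M(\bar q)$ is at most $2\min c_M$, and a minimizer lies within $v$ of $\bar q$.

Apply centroid cuts to the convex function $c_M$ on the square of side $2v$ centered at $\bar q$. After $O(\log(1/\delta))$ cuts, the minimizer is within $\delta v$ of a discarded point. Some visited centroid therefore has value at most $\min c_M+\delta v$. This takes time $\tilde O(k)$ per matching. ∎

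## 4. Proof of Theorem 2

Put $h=\lfloor m/k\rfloor$, $\nu=\lfloor n/4\rfloor\ge2k$ and $L=10k$. Below we choose offsets $\theta_0,\dots,\theta_{k-1}\in[0,\frac14]^2$ and a set $\Gamma$ of at most four points, each of norm at most $\sqrt2$. Define
$$A=\{(L(ih+j),0)-\theta_i:\ 0\le i<k,\ 0\le j<h\},$$
$$B=\{(Lhl,0)+\gamma:\ 0\le l<\nu,\ \gamma\in\Gamma\}.$$
Pad the sets to sizes $m$ and $n$ with points very far from everything else.

For $0\le j<h$ and $0\le l\le\nu-k$, consider the *window* of translations
$$t=(L(hl-j),0)+u,\qquad u\in[0,\tfrac14]^2.$$
There are $\Omega(N)$ windows. In this window, for each $i$, the point of $A$ indexed by $(i,j)$ has position $u-\theta_i$ relative to copy $i+l$ of $\Gamma$. Its edges to that copy have length at most 2. All other edges are longer than $4k$.

A 2-optimal matching has cost at most 4, so it uses only the short edges. It thus chooses one point of $\Gamma$ for each $i$. Different windows have disjoint sets of short edges, so they need different matchings. It remains to count the matchings needed in one window.

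**Finite $p$.** Take $\Gamma=\{\pm1\}^2$ and $\theta_i=\frac{i}{4k}(1,1)$. All short edges have length in $[1,2]$.

Let $x=u-\theta_i$, and suppose the first coordinate of the chosen corner has sign opposite to $x_1$. Flipping that coordinate reduces the squared length by $4|x_1|$. It therefore reduces the length, and also its $p$-th power, by at least $|x_1|$.

Suppose $M$ is $(1+\varepsilon)$-optimal at both $u$ and $u'$, with $\Delta=u_1'-u_1\ge1/k$. At least $k\Delta$ of the numbers $i/(4k)$ lie in the middle half of $[u_1,u_1']$. For each such $i$, the chosen sign is wrong at $u$ or at $u'$, at a cost of at least $\Delta/4$.

The values of $c_M^p-f^p$ at the two translations therefore sum to at least $\Delta^2/4$. Each is $O(\varepsilon)$, so $\Delta=O(\sqrt\varepsilon)$. The second coordinate is treated in the same way. One matching thus serves a set of diameter $O(\sqrt\varepsilon+1/k)$. By area, the window needs $\Omega(\min\{\varepsilon^{-1},k^2\})$ matchings.

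**The case $p=\infty$.** Let $\Gamma$ consist of three unit vectors at mutual angles of $120^\circ$. Every point of the unit disk is within distance 1 of $\Gamma$, so $f\le1$ in the window. Place the offsets on a grid so that each point of $[0,\frac14]^2$ is within $\rho=k^{-1/2}$ of an offset.

Put $\zeta=4(\varepsilon+\rho)$. We may assume $\zeta\le1/16$, since otherwise one matching per window already gives the bound.

Suppose $M$ is $(1+\varepsilon)$-optimal at $u,u'\in[\frac1{16},\frac3{16}]^2$. Choose $\gamma\in\Gamma$ with $\langle u'-u,\gamma\rangle\le-|u'-u|/2$. Then choose $i$ with $|u-\theta_i-\zeta\gamma|\le\rho$.

The other two points of $\Gamma$ are at distance at least $1+\zeta/2-\rho>1+\varepsilon$ from $u-\theta_i$. So $M$ chooses $\gamma$ for $i$. At $u'$ this edge has length at least
$$1-\langle u'-\theta_i,\gamma\rangle\ge1-\zeta-\rho+|u'-u|/2.$$
Hence $|u'-u|=O(\varepsilon+\rho)$, and the window needs $\Omega(\min\{\varepsilon^{-2},k\})$ matchings. ∎

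## 5. Answering queries without reading the whole input

**Proposition 9.** After $\tilde O(mn)$ preprocessing, a $\delta$-query takes amortized time $\tilde O((k/\delta^2)^{1+o(1)})$. For integer $p$, it can also be answered in amortized time $\tilde O(m+k^{3/2})$.

Together with Theorem 1, this proves Theorem 3(a,b).

The preprocessing builds the following:

* $A$ and $B$ sorted in Z-order, and $T$ sorted lexicographically in both coordinate orders;
* a balanced tree on the sorted set $A$, in which a node with point set $A'$ stores a nearest-neighbor structure for $B-A'$;
* a dynamic nearest-neighbor structure for $B$. As in [3], we undo its deletions after each use.

Fix the query point $t$. The edges of length zero form a matching, and we look them up in $T$. If there are at least $k$, we return $k$ of them. So assume $f(t)>0$.

Let $\mathcal L$ be the sorted list consisting of $0$, the numbers $|t_1-q_1|$ and $|t_2-q_2|$ for $q\in T$, and twice their maximum. Apart from its two ends, $\mathcal L$ is the merge of four implicitly available sorted lists. It can therefore be accessed by rank in polylogarithmic time. Every edge length lies in $[\lambda,\sqrt2\lambda]$ for some $\lambda\in\mathcal L$. Hence, for consecutive entries $\lambda_1,\lambda_2$,
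$$\text{every edge longer than }2\lambda_1\text{ has length at least }\lambda_2.\tag{5}$$

### 5.1 A small vertex cover

**Lemma 10.** In time $\tilde O(k/\delta^2)$ we can find a set $U$ of at most $8k$ vertices that touches every edge of some $(1+\delta)^2$-optimal matching.

*Proof.* If $m<2k$, take $U=A$. Otherwise we use a procedure $\mathrm{Test}(\lambda)$ that builds a matching with edges of length at most $(1+\delta)\lambda$. It *succeeds* if it reaches $2k$ edges. Otherwise it *fails*, and its matching then touches every edge of length at most $\lambda$. For $\lambda=0$, it returns the zero-length edges and fails.

For $\lambda>0$, use dyadic cells of diameter in $(\delta\lambda/2,\delta\lambda]$. Visit, in Z-order, the cells containing a point of $A$ that has an edge of length at most $\lambda$. The tree on $A$ finds the next such cell in polylogarithmic time.

Within a cell, match the points one by one to their nearest unmatched points of $B$. Leave the cell as soon as this would require an edge longer than $(1+\delta)\lambda$. At that moment, no point of the cell has an unmatched neighbor within $\lambda$. This proves the guarantee on failure.

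At most $2k$ visited cells receive an edge. Every other visited cell is within $\lambda$ of $b-t$ for some matched $b$. So $O(k/\delta^2)$ cells are visited.

The test fails at the first entry of $\mathcal L$ and succeeds at the last. Binary search, which does not require monotonicity for this purpose, finds consecutive entries $\lambda_1,\lambda_2$ with failure at $\lambda_1$ and success at $\lambda_2$.

* If $\mathrm{Test}(2\lambda_1)$ fails, let $G$ be its matching, and let $G'$ be the matching of $\mathrm{Test}(\lambda_2)$.
* Otherwise, bisect $[\lambda_1,2\lambda_1]$ until a failing value and a larger succeeding value are within a factor $1+\delta$. Let $G$ and $G'$ be their respective matchings.

In both cases, every edge of $G'$ is at most $(1+\delta)^2$ times as long as any edge not touched by $G$. The first case uses (5).

Let $U$ be the vertex set of $G\cup G'$. Start from an optimal matching and replace, one at a time, each edge missing $U$ by an edge of $G'$. A free edge of $G'$ always exists, because the other $k-1$ edges touch at most $2k-2$ of its $2k$ edges. ∎

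### 5.2 A small flow network

Combining compressed geometric graphs with almost-linear flow is a known technique; see [11]. Here the size of the network must also be independent of $n$.

**Lemma 11.** Suppose $U$ touches every edge of some $k$-matching. Let $f_U$ be the least cost of such a matching. We can find a $k$-matching of cost at most $(1+4\delta)f_U$ in time $\tilde O((|U|/\delta^2)^{1+o(1)})$. This uses only the Z-orders of $A$ and $B$, and $O(\log 2n)$ accesses to $\mathcal L$.

*Proof.* For $0<\lambda_-\le\lambda_+$, define a network $\mathcal N(\lambda_-,\lambda_+)$ as follows. Let $\rho$ run through $\lambda_-,2\lambda_-,4\lambda_-,\dots$, up to the first value that is at least $\lambda_+$.

For each $a\in U\cap A$ and each $\rho$, take the dyadic squares $S$ of diameter in $(\delta\rho/2,\delta\rho]$ that meet $D(a+t,\rho)$. If $S\cap B\ne\emptyset$, add an arc from the node $\{a\}$ to the node $S\cap B$. Give it capacity 1 and *label* $\sup_{y\in S}|a+t-y|$. Symmetrically, add arcs from $S\cap A$ to $\{b\}$ for each $b\in U\cap B$.

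An arc represents all edges between its two sets, and its label bounds their lengths. Every edge that touches $U$ and has length $x\le\lambda_+$ is represented by an arc with label at most
$$(1+2\delta)x+\delta\lambda_-.\tag{6}$$

The subsets of $B$ that occur, together with $B$ itself, are nested or disjoint intervals in Z-order. They form a tree under inclusion. Join each set $J$ to its parent, or to the sink if $J=B$, with capacity $\min\{|J|,k\}$. Build the reversed structure for $A$, starting at the source.

A $k$-matching of represented edges gives a flow of value $k$. Conversely, an integral flow of value $k$ selects $k$ labeled arcs, each requesting one point from each of its two sets. Serve the requests in order of increasing set size, using any unused point. The capacities ensure that such a point exists, and a search tree of used positions finds it in polylogarithmic time. The result is a matching whose edge lengths are at most the labels.

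To choose the scales, let $\beta>0$ be the least possible maximum edge length of a $k$-matching whose edges all touch $U$. The network $\mathcal N(2\lambda,2\lambda)$ has a flow of value $k$ if $\beta\le2\lambda$, and only if $\beta\le4\lambda$. Binary search in $\mathcal L$, treating $0$ as infeasible, gives consecutive entries with $2\lambda_1<\beta\le4\lambda_2$. By (5), $\beta\ge\lambda_2$.

Set $\lambda_-=\lambda_2/k$ and $\lambda_+=4k\lambda_2$. Since $\beta/k\le f_U\le\beta$, we have $\lambda_-\le f_U$. Every edge of a matching attaining $f_U$ has length at most $kf_U\le\lambda_+$. The network has $O(|U|\delta^{-2}\log2k)$ arcs.

For finite $p$, give each labeled arc the cost $\lceil(\text{label}/(\delta\lambda_-))^p\rceil$, and give the other arcs cost zero. These integers are polynomial in $k/\delta$. Rounding adds at most $\delta\lambda_-$ to an $L_p$-mean. By (6) and Minkowski's inequality, a minimum-cost flow of value $k$ yields a matching of cost at most
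$$(1+2\delta)f_U+2\delta\lambda_-\le(1+4\delta)f_U.$$
For $p=\infty$, binary search on the largest permitted label, using maximum flow. ∎

Lemmas 10 and 11, with $\delta$ rescaled, prove the first bound of Proposition 9.

### 5.3 The second bound of Proposition 9

Let $p$ be an integer. Put $w(M)=\sum_{q\in M}|t-q|^p$, and let $w^*$ be its minimum. We grow a small set $K\subseteq B$ that supports a near-optimal matching.

Initially, $K$ consists of the $B$-endpoints of a 2-optimal matching. The first bound finds one in time $\tilde O(k^{1+o(1)})$. Put $A_0=A$. In round $j=0,1,\dots$, do the following.

1. Each $a\in A_j$ in turn adds to $K$ the $2^j$ points of $B\setminus K$ nearest to $a+t$. Call this set $R_j(a)$.
2. Using [3], compute a $k$-matching $M_j$ between $A$ and $K$ whose weight is within a factor $1+\gamma$ of the best. Its additive error is at most $\eta=\gamma2^pw^*$.
3. Let $A_{j+1}$ consist of those $a\in A_j$ for which $M_j$ uses all of $R_j(a)$. If $A_{j+1}=\emptyset$, return $M_j$.

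The sets $R_j(a)$ are disjoint, so $|A_{j+1}|\le k/2^j$. There are therefore $O(\log2k)$ rounds, and $|K|=O(m+k\log2k)$. If step 1 exhausts $B$, then $n=\tilde O(m)$ and we apply [3] directly. With $\gamma$ a small constant times $\delta/\log2k$, the total time is $\tilde O(m+k^{3/2})$.

We prove the following invariant. *After round $j$, there is a $k$-matching of weight at most $w^*+(j+1)\eta$ in which only points of $A_{j+1}$ are matched outside $K$.*

Let $M^*$ be the matching supplied by the invariant for the previous round, or an optimal matching if $j=0$. Call $(a,b)\in M^*$ *bad* if $b\notin K$ and $a\notin A_{j+1}$. Then $a\in A_j$, and $b$ is the end of an alternating path in $M^*\triangle M_j$.

Such a path either has equally many edges from both matchings, or has one extra edge from $M^*$. For each path of the second kind, choose a distinct path with one extra edge from $M_j$. This is possible because $|M^*|=|M_j|$. Let $Z$ be the union of the paths ending in bad edges and the additionally chosen paths.

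Both $M_j\triangle Z$ and $M^*\triangle Z$ are $k$-matchings. Every $B$-vertex of $Z$ is used by $M_j$, except for the ends of the bad edges. So in $M_j\triangle Z$ we can redirect each bad edge $(a,b)$ to a point of $R_j(a)$ unused by $M_j$. This lengthens no edge, and it gives a matching into $K$. Hence $w(M_j\triangle Z)\ge w(M_j)-\eta$, and
$$w(M^*\triangle Z)=w(M^*)+w(M_j)-w(M_j\triangle Z)\le w(M^*)+\eta.$$
The matching $M^*\triangle Z$ has no bad edges, which proves the invariant.

At termination, the invariant gives $w(M_j)\le w^*+(j+2)\eta\le(1+\delta)w^*$. This completes the proof of Proposition 9. ∎

## 6. Few outliers: proof of Theorem 3(c)

Put $z=n-k+1$. If $z>m/15$, then $n\le m+z=O(z)$, and Theorem 3(a) gives the result. So assume $z\le m/15$. We show that $O(z)$ sites then suffice.

**Lemma 12.** In time $\tilde O(mz)$ we can compute a set $Y$ of $O(z)$ points such that $\operatorname{dist}(t,Y)\le140f(t)$ for every $t$.

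*Proof.* Let $\alpha_1\le\dots\le\alpha_m$ and $\beta_1\le\dots\le\beta_n$ be the first coordinates of $A$ and $B$, with ties ranked arbitrarily. Put $\beta_j=+\infty$ for $j>n$ and $\beta_j=-\infty$ for $j<1$. Let $\tau_1$ be a median of the numbers $\beta_i-\alpha_i$, for $1\le i\le m$. Define $\tau_2$ in the same way from the second coordinates.

Let $T'$ consist of the edges whose endpoints have ranks differing by at most $11z$ in at least one coordinate. Then $|T'|=O(mz)$. Let $Y$ consist of $\tau$ and the sample of $T'$ from Lemma 4 with $h=\lceil m/24\rceil$.

Fix $t$, write $f=f(t)$, and let $M$ be optimal at $t$. If $\|t-\tau\|_\infty\le60f$, we are done. Suppose $t_1>\tau_1+60f$. The other cases follow by exchanging coordinates, or by reversing the inequalities and index shifts.

Let $M'$ match the same vertices as $M$, in order of first coordinate. It joins ranks that differ by less than $z$. Sorted matching is optimal on a line, so its total horizontal length at $t$ is at most $kf$.

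Call a rank $i$ in $A$ *good* if all of the following hold:

* $\beta_i-\alpha_i\le\tau_1$;
* its point is matched, and its $M$-edge has length at most $20f$;
* its $M'$-edge has horizontal length at most $20f$.

By Markov's inequality, at least $m/2-z-2k/20\ge m/3$ ranks are good. For good $i$,
$$\beta_i<\alpha_i+t_1-60f,\qquad\beta_{i+z}\ge\alpha_i+t_1-20f.$$
In particular, $\beta_{i+z}>\beta_i+40f$. If $j\ge i+z$ is also good, then
$$\beta_{j+z}>\beta_j+40f\ge\beta_{i+z}+40f\ge\alpha_i+t_1+20f.$$
The $M$-partner of $i$ has first coordinate within $20f$ of $\alpha_i+t_1$. Its rank therefore lies strictly between $i$ and $j+z$.

List the good ranks as $i_1<\dots<i_g$. We have $i_{l+z}\ge i_l+z$ and $\sum_{l\le g-z}(i_{l+z}-i_l)\le zm$. So at most $m/10$ of these differences exceed $10z$. Taking $i=i_l$ and $j=i_{l+z}$, we find that at least $g-z-m/10\ge m/6$ good ranks have their $M$-edge in $T'$. All these edges lie in $D(t,20f)$. Lemma 4 gives $\operatorname{dist}(t,Y)\le140f$. ∎

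Let $f^*=\min f$. Compute a 2-optimal matching at each point of $Y$, and let $v$ be the least cost found. By Lemma 12 and Lipschitz continuity, $f^*\le v\le282f^*$. If $v=0$, we are done.

Otherwise, an optimal translation lies within $140v$ of $Y$. Cover these disks by grids of spacing $\varepsilon v/1000$, and make an $(\varepsilon/3)$-query at each grid point. There are $O(z/\varepsilon^2)$ queries. The best answer costs at most $(1+\varepsilon/3)(1+0.282\,\varepsilon)f^*\le(1+\varepsilon)f^*$.

These queries do not need the $\tilde O(mn)$ preprocessing. Find the zero-length edges by looking up each $a+t$ in $B$. Then apply Lemma 11 with $U=A$, accessing $\mathcal L$ by selection among pairwise coordinate differences [7]. Since $n=O(m)$, each query takes time $(m/\varepsilon^2)^{1+o(1)}$. The total time is $mz\,\varepsilon^{-4}(n/\varepsilon)^{o(1)}$. ∎
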